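\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\T{{\mathcal T}}
\def\ML{{\mathcal{ML}}}
\def\PML{{\mathcal{PML}}}
\def\a{\alpha}
\def\g{\gamma}
\def\s{\sigma}
\def\w{\omega}
\def\lam{\lambda}
\def\L{\Lambda}
\def\ep{\epsilon}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}

\title{Horofunctions of the Reversed Thurston Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent
Let $S$ be an orientable surface of finite type, possibly with
punctures, whose pants decompositions consist of $\xi\geq1$ curves.
Thurston \cite{thurston} proved that the best Lipschitz constant from
a point $\s$ of Teichm\"uller space $\T(S)$ to another point $\tau$ is
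$$\L(\s,\tau)=\sup_\a\frac{l_\tau(\a)}{l_\s(\a)},$$
where $\a$ runs over simple closed curves. Three distances come out of
this ratio: Thurston's metric, its reverse, and the symmetric Lipschitz
(or length spectrum) metric,
$$d_{Th}(\s,\tau)=\log\L(\s,\tau),\quad d_R(\s,\tau)=\log\L(\tau,\s),
\quad d_L=\max\{d_{Th},d_R\}.$$

Fix a base point $\s_0$. A {\em horofunction} of a distance $d$ is a
limit of functions $d(\cdot,\tau_n)-d(\s_0,\tau_n)$, where $\tau_n$
leaves every compact set. We consider horofunctions up to additive
constants. Those of $d_{Th}$ were found by Walsh. For a measured
lamination $\kappa$, put
$$\|\kappa\|_\s=\sup_\a\frac{i(\kappa,\a)}{l_\s(\a)}.$$

\begin{theorem}[Walsh \cite{walsh}]
\label{thm:walsh}
Suppose that $\tau_n$ converges to $[\kappa]$ in Thurston's boundary,
so that $l_{\tau_n}/D'_n\to i(\kappa,\cdot)$ on curves for some
$D'_n\to\infty$. Then this convergence is uniform on compact sets of
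measured laminations, and $\L(\s,\tau_n)/D'_n\to\|\kappa\|_\s$. The
horofunction compactification of $d_{Th}$ is Thurston's
compactification.
\end{theorem}

In the same article, Walsh raised the problem of finding the
horofunction boundary of $d_R$. To our knowledge it has remained open.
Lenzhen, Rafi and Tao \cite{LRT} estimate $\L(\tau,\s)$ from a short
marking of $\tau$, which determines the horofunctions up to bounded
error. Th\'eret \cite{theret} studied the backward limits of stretch
lines in Thurston's boundary, and Horbez \cite{horbez} considered the
reversed metric on Outer space. For the Teichm\"uller metric, the
horofunction boundary is the Gardiner--Masur boundary \cite{GM,LS}. Its
Busemann points are known \cite{walsh2} and are not dense
\cite{azemar}.

In this paper, we solve Walsh's problem, and also the corresponding
problem for $d_L$. Our starting point is the product region theorem of
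Choi and Rafi \cite{CR}. By cutting curves along a thick-thin
decomposition, they show that $\L$ is, up to a bounded factor, the
largest of the ratios contributed by the separate pieces. An annulus
with core of length $\ell$, about which the other metric twists $k$
times, contributes in proportion to
$\max\{1/\ell,\,|k|/\log(1/\ell)\}$. A bounded factor is too coarse to
detect horofunctions. We show that the decomposition becomes exact in
the limit, and we compute the limit on each piece.

The answer is as follows. A {\em boundary datum} $x$ consists of
\begin{itemize}
\item a multicurve $\Gamma$, possibly empty, and a point
$\w\in\T(S\setminus\Gamma)$, that is, a complete finite area hyperbolic
metric on $S\setminus\Gamma$;
\item nonzero measured laminations $\nu_1,\dots,\nu_p$ on
$S\setminus\Gamma$, where $p\geq0$;
\item measured laminations $\lam_1,\dots,\lam_p$ and $\lam_\g$
($\g\in\Gamma$) on $S$, not all zero.
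\end{itemize}
The two lists of laminations must be limits of multicurves of matching
topological type:
\begin{enumerate}
\item[(M)] There are multicurves $\{\a_1^r,\dots,\a_p^r\}$ in
$S\setminus\Gamma$ and mapping classes $\psi_r$ such that, after each
term is multiplied by a suitable positive weight,
$$\a_a^r\to\nu_a,\qquad\psi_r(\a_a^r)\to\lam_a,\qquad
\psi_r(\g)\to\lam_\g\qquad(r\to\infty).$$
\end{enumerate}
This condition does not involve any metric. It implies that
$p+|\Gamma|\leq\xi$ and that the laminations in each list have pairwise
zero intersection number, so they can be added. Define
\begin{align*}
R_x(\s)&=\max\Big\{\,\Big\|\sum_a l_\s(\lam_a)\,\nu_a\Big\|_\w,\
\max_{\g\in\Gamma}\,l_\s(\lam_\g)\Big\},\\
F_x(\s)&=\Big\|\sum_a l_\w(\nu_a)\,\lam_a\Big\|_\s .
\end{align*}
Different data may give the same functions.

\begin{introthm}
\label{thm:reverse}
The horofunctions of $d_R$ are exactly the functions $\log R_x$, where
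$x$ is a boundary datum. Among them, the functions
\begin{equation}
\label{eqn:twistpoint}
\s\mapsto\log\Big\|\sum_j y_j\,l_\s(\a_j)\,\a_j\Big\|_\tau,
\end{equation}
where $\{\a_j\}$ is a multicurve, $y_j>0$ and $\tau\in\T(S)$, are dense.
\end{introthm}

\begin{introthm}
\label{thm:symmetric}
The horofunctions of $d_L$ are exactly the functions
$\log\max\{R_x,F_x\}$, where $x$ is a boundary datum.
\end{introthm}

The functions \eqref{eqn:twistpoint} arise by twisting $\tau$ about the
$\a_j$, in the same way as the twist points of Gardiner and Masur
\cite{GM}. Theorems~\ref{thm:reverse} and \ref{thm:symmetric} are proved
in Section~\ref{sec:prodreg}. In Section~\ref{sec:busemann} we find the
Busemann points, which are the limits of almost geodesics. By an
{\em ergodic family} we mean a set of pairwise non-proportional ergodic
measured laminations with pairwise zero intersection number. Weighted
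curves count as ergodic.

\begin{introthm}
\label{thm:busemann}
The Busemann points of $d_R$ are exactly the functions
$$\s\mapsto\log\max_a\,l_\s(\lam_a),$$
where $\{\lam_a\}$ is a nonempty ergodic family. The point determines
the family up to a common factor.
\end{introthm}

Finally, in Section~\ref{sec:compare} we compare the two directions of
Thurston's metric.

\begin{introthm}
\label{thm:compare}
If $\xi=1$, the identity of $\T(S)$ extends to a homeomorphism between
Thurston's compactification and the horofunction compactification of
$d_R$. If $\xi\geq2$, it extends continuously in neither direction, and
the Busemann points of $d_R$ are not dense in the boundary.
\end{introthm}

\subsection{Notation}
Curves are simple, closed, essential and non-peripheral, and a
multicurve is a set of distinct disjoint curves. We write $\ML(S)$ for
the space of compactly supported measured laminations, including $0$,
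and call its elements laminations. A sequence converges in $\ML(S)$ as
soon as its intersection numbers with every curve converge. We regard
$\ML(S\setminus\Gamma)$ as the set of laminations on $S$ that neither
cross nor contain a curve of $\Gamma$. The supremum defining
$\|\cdot\|_\w$ is taken over curves in $S\setminus\Gamma$, and empty
suprema are $0$. The Dehn twist about $\a$ is $T_\a$, and mapping
classes act so that $l_{\phi\s}(\phi\mu)=l_\s(\mu)$.

The functions $\log\L(\tau,\cdot)$ and $\log\L(\cdot,\tau)$ are
$1$--Lipschitz for $d_L$. Hence pointwise limits of their translates are
locally uniform, and we may use diagonal arguments freely.

\section{Ergodic measures} \label{sec:ergodic}
\noindent
An ergodic family has at most $\xi$ members \cite{papa}. By the ergodic
decomposition, any collection of laminations with pairwise zero
intersection number lies in the cone spanned by one ergodic family. We
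also use the following fact \cite[\S6]{walsh}:
\begin{enumerate}
\item[(E)] For each member $E$ of an ergodic family and each $C>0$,
there is a curve $\beta$ crossing $E$ such that
$i(E,\beta)>C\,i(E',\beta)$ for all other members $E'$.
\end{enumerate}

\begin{lemma}
\label{lem:dominate}
Suppose $i(\lam,\eta)\leq i(\lam',\eta)$ for every curve $\eta$. Then
$l_\s(\lam)\leq l_\s(\lam')$ for all $\s$. If $\lam'$ is ergodic, then
$\lam$ is a multiple of $\lam'$.
\end{lemma}
\begin{proof}
By continuity, $i(\lam,\lam')\leq i(\lam',\lam')=0$. So $\lam$ and
$\lam'$ are combinations of the members of one ergodic family. By (E),
each coefficient of $\lam$ is at most the corresponding coefficient of
$\lam'$.
\end{proof}

The next proposition allows us to replace ergodic measures with
disjoint curves. The existence of multicurves satisfying (i) is a
theorem of Lenzhen and Masur \cite{LM}. We need (ii) for the same
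curves, so we give a proof. As in \cite{LM} and \cite{mcmullen}, the
measures are separated by following a Teichm\"uller ray.

\begin{proposition}
\label{prop:curves}
Let $\nu_1,\dots,\nu_p$ be an ergodic family supported on a single
minimal lamination which is not a curve, and let $Y$ be the subsurface
that it fills. There are multicurves $\{\a_1^r,\dots,\a_p^r\}$ in $Y$
such that, as $r\to\infty$,
\begin{enumerate}
\item[(i)] $\a_a^r$ converges projectively to $\nu_a$;
\item[(ii)] $i(\nu_b,\a_a^r)/i(\nu_a,\a_a^r)\to0$ whenever $b\neq a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $Y$ as a punctured surface, and let $q$ be an integrable
holomorphic quadratic differential on $Y$ with vertical foliation
$\nu=\sum\nu_a$ \cite{HM}. There are no vertical cylinders. The $\nu_a$
are mutually singular. Hence, up to a null set, $Y$ is partitioned into
sets $A_a$ of positive area, each a union of vertical leaves, such that
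$\nu_a$ is the restriction of the transverse measure to $A_a$. We say
that the points of $A_a$ have {\em color} $a$.

Let $q_r$ be obtained from $q$ by multiplying horizontal lengths by $r$
and vertical lengths by $1/r$. This does not change the area measure.
We count punctures as singularities, and we define translations on the
orientation double cover. We first observe:
\begin{enumerate}
\item[($*$)] Fix $\delta>0$. Among the points at $q_r$--distance more
than $\delta$ from the singularities, those whose color is changed by
translation along a given vector of $q_r$--length less than $\delta$
have area tending to $0$ as $r\to\infty$, uniformly in the vector.
\end{enumerate}
Indeed, such a translation is a horizontal one followed by a vertical
one. The vertical one preserves colors. The horizontal one is the
horizontal flow of $q$ for a time at most $\delta/r$, and a measure
preserving flow acts continuously on $L^1$.

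\smallskip
\noindent{\em Step 1. Along a subsequence, there are constants $c,L>0$
and flat cylinders $C_a=C_a^r$ of $q_r$--circumference at most $L$ with
$\area(C_a\cap A_a)\geq c$.}

We may assume that the underlying Riemann surfaces converge to a noded
surface, and that $q_r$ converges away from the nodes to an integrable
quadratic differential $q_\infty$, which may vanish on some components.
No area is lost at the punctures, where the poles are at most simple.

To locate the area lost at a node, identify the corresponding collar
with $\{0<\operatorname{Re}z<M\}/(z\sim z+\sqrt{-1})$, where
$M\to\infty$. Write $q_r=f\,dz^2$ and let $d(z)$ be the distance to the
ends. Since $\int|f|$ is bounded, the Fourier expansion gives
$f=f_0+O(e^{-2\pi d})$ for $d\geq1$, where $f_0=O(1/M)$ is a constant.
So the area lost is the limit of $|f_0|M$, which we may assume exists.
If it is positive, then $f/f_0=1+O(Me^{-2\pi d})$. On the region
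$d\geq\log M$, the natural coordinate of $q_r$ is therefore
$\sqrt{f_0}\,(z+o(1))$. Apart from bounded neighborhoods of its ends,
this region is a flat cylinder. Its circumference tends to $0$ and it
carries all of the lost area.

Now fix $a$. If one of these cylinders meets $A_a$ in area bounded
below along a subsequence, we take it as $C_a$. Otherwise, there is a
component $Z$ with $q_\infty|_Z\neq0$ on which a weak limit of the
indicator function of $A_a$ is nonzero. By ($*$), this limit is
invariant under short translations away from the singularities, so it
is a positive constant on $Z$. By Masur's theorem \cite{masur},
$q_\infty|_Z$ has a flat cylinder. A slightly smaller cylinder persists
in $q_r$ for large $r$, and we take it as $C_a$.

\smallskip
Let $\a_a=\a_a^r$ be the core of $C_a$. It is essential and
non-peripheral in $Y$ by the Gauss--Bonnet theorem. The $q_r$--height of
$C_a$ is at least $h=c/L$.

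\smallskip
\noindent{\em Step 2. The area of $C_a\setminus A_a$ tends to $0$, and
\textup{(ii)} holds.}

Vertical leaves cross $C_a$ from side to side. So all closed geodesics
in $C_a$ contain the same proportion $\theta$ of color $a$, and
$$\theta=\frac{\area(C_a\cap A_a)}{\area(C_a)}
=\frac{i(\nu_a,\a_a)}{i(\nu,\a_a)}.$$
Any rotation of the middle half of $C_a$ is a composition of a bounded
number of translations of length less than $h/4$. By ($*$), it changes
colors on a set of area $o(1)$. Averaging over all rotations, we get
$\theta(1-\theta)\to0$. Since $\theta$ is bounded below, $\theta\to1$.

\smallskip
\noindent{\em Step 3. The curves $\a_a$ are distinct and disjoint for
large $r$.}

They are distinct by (ii). If $i(\a_a,\a_b)>0$, then every closed
geodesic of $C_a$ crosses $C_b$ from side to side, and so
$\area(C_a\cap C_b)\geq h^2$. This contradicts Step~2.

\smallskip
\noindent{\em Step 4. Proof of \textup{(i)}.}

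We now measure everything in $q$. The horizontal component of $\a_a$ is
at most $L/r$, and its length is bounded below. Thus its angle with the
vertical tends to $0$, and the vertical segments crossing $C_a$ have
length at least $cr/L$. Let $u_r$ be the height of $C_a$.

Given a curve $\eta$ in $Y$ and $\ep>0$, represent $\eta$ by finitely
many horizontal and vertical segments that avoid the singularities and
have total $\nu_a$--measure less than $i(\nu_a,\eta)+\ep$. Let $J$ be
the collection of horizontal segments. Integrating the number of
crossings over the closed geodesics of $C_a$, we obtain
$$u_r\,i(\a_a,\eta)\leq|J\cap C_a|+o(1)
\leq|J\cap A_a|+|J\cap C_a\setminus A_a|+o(1),$$
where $|\cdot|$ denotes length. For large $r$, almost every point of
$J\cap C_a\setminus A_a$ is an endpoint of a vertical unit segment in
$C_a\setminus A_a$. A vertical unit segment meets $J$ a bounded number
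of times. Hence $|J\cap C_a\setminus A_a|$ is at most a constant times
$\area(C_a\setminus A_a)$, and tends to $0$. It follows that
$$\limsup_{r\to\infty} u_r\,i(\a_a,\eta)\leq i(\nu_a,\eta).$$
So $u_r\a_a$ is bounded and, by Lemma~\ref{lem:dominate}, each of its
limit points is a multiple of $\nu_a$. The multiple is not zero, because
the intersection number of $u_r\a_a$ with the horizontal foliation of
$q$ is $(1-o(1))\area(C_a)$.
\end{proof}

\section{Product regions at infinity} \label{sec:prodreg}
\noindent
In this section, we compute the limits of $\L(\tau_n,\cdot)$ and
$\L(\cdot,\tau_n)$ along an arbitrary divergent sequence.

\subsection{Twisting}
Let $T=\prod T_\g^{k_\g}$ be a product of twists about disjoint curves.
If the $k_\g$ all have the same sign, then \cite[Proposition 3.4]{FM}
\begin{equation}
\label{eqn:twist}
\Big|\,i(T\mu,\eta)-\sum_\g|k_\g|\,i(\mu,\g)\,i(\g,\eta)\Big|
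\leq i(\mu,\eta).
\end{equation}
Applying this twice, we see that for arbitrary signs
\begin{equation}
\label{eqn:twistupper}
i(T\mu,\eta)\leq i(\mu,\eta)+\sum_\g|k_\g|\,i(\mu,\g)\,i(\g,\eta).
\end{equation}

A pants decomposition $P$ gives Dehn--Thurston coordinates
$(m_\a,t_\a)_{\a\in P}$ on $\ML(S)$ \cite{PH}. Here $m_\a=i(\a,\cdot)$,
the twist $T_\a$ adds $m_\a$ to $t_\a$ and changes no other coordinate,
and when $m_\a=0$ the number $|t_\a|$ is the weight of $\a$. For a curve
crossing $\a$, the ratio $t_\a/m_\a$ is its twisting number about $\a$,
up to a bounded error \cite[\S3]{minsky}. For two such curves, the
difference of these ratios is bounded in terms of their intersection
number.

\begin{lemma}
\label{lem:twist}
Let $\a\in P$ and let $\phi_n$ be mapping classes. There are integers
$k_n$ with the following property. For every curve $\eta$ there is a
constant $C_\eta$ such that, whenever $\eta_n=\phi_n^{-1}\eta$ is not
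$\a$,
$$|\,t_\a(\eta_n)-k_n\,m_\a(\eta_n)|\leq C_\eta\,m_\a(\eta_n).$$
\end{lemma}
\begin{proof}
Fix a finite set of curves that fills $S$. For each $n$, the image under
$\phi_n^{-1}$ of one of them crosses $\a$. Let $k_n$ be the integer
nearest to its ratio $t_\a/m_\a$. The intersection number of this curve
with $\eta_n$ is bounded independently of $n$, which proves the claim
when $m_\a(\eta_n)>0$. Otherwise both sides vanish.
\end{proof}

\subsection{Lengths along a pinching sequence}
Let $\Gamma\subset P$ and $\w\in\T(S\setminus\Gamma)$. We call
$\w_n\in\T(S)$ a {\em pinching sequence} for $\w$ if its
Fenchel--Nielsen coordinates along $P\setminus\Gamma$ converge to those
of $\w$, the lengths of the curves in $\Gamma$ tend to $0$, and the
twists about $\Gamma$, counted in full turns, stay bounded. By Bers'
theorem, every sequence in $\T(S)$ has a subsequence of the form
$\phi_n\w_n$, where the $\phi_n$ are mapping classes and $\w_n$ is a
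pinching sequence. Suppressing the index $n$, we write
$$\ell_\g=l_{\w_n}(\g),\qquad w_\g=2\log\frac1{\ell_\g}
\qquad(\g\in\Gamma).$$

Fix a small $\ep_0$ and, for large $n$, remove from $\w_n$ the collars
about $\Gamma$ whose boundary curves have length $\ep_0$. For a curve
$\zeta\notin\Gamma$, let $L_n(\zeta)$ be the least total length of the
remaining part of $\zeta$, under homotopies in the remaining surface
that keep endpoints on its boundary. Twisting about $\Gamma$ does not
change $L_n$. The length decomposition of Choi and Rafi now reads as
follows.

\begin{proposition}[{\cite[Proposition 3.1]{CR}, \cite{CRS}}]
\label{prop:CR}
For every curve $\zeta\notin\Gamma$,
$$l_{\w_n}(\zeta)=L_n(\zeta)+\sum_{\g\in\Gamma}
\big[\,w_\g\,m_\g(\zeta)+\ell_\g\,|t_\g(\zeta)|\,\big]
+O\Big(\sum_{\g\in\Gamma}m_\g(\zeta)\Big),$$
with a constant independent of $n$ and $\zeta$.
\end{proposition}

The annular term displayed in \cite{CR} is the length of half of a
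crossing arc, and we have written the length of the whole arc. (If the
ends of a segment lie at distance $r$ on opposite sides of the core and
their projections are $s$ apart, its length $d$ satisfies
$\cosh d=\cosh^2r\cosh s+\sinh^2r$, so that $d=2r+s+O(1)$.)

For each $\g\in\Gamma$, fix a curve $\delta_\g$ that crosses $\g$ and no
other curve of $\Gamma$. Then
\begin{equation}
\label{eqn:dual}
l_{\w_n}(\delta_\g)=w_\g\,i(\g,\delta_\g)+O(1).
\end{equation}

\begin{lemma}
\label{lem:length}
Let $\mu'_n$ be weighted curves, not supported in $\Gamma$, such that
$m_\g(\mu'_n)\to0$ and $t_\g(\mu'_n)=O(m_\g(\mu'_n))$ for
$\g\in\Gamma$. Suppose that $i(\mu'_n,\beta)$ is bounded for every curve
$\beta$ in $S\setminus\Gamma$. Then a subsequence converges to some
$\mu\in\ML(S\setminus\Gamma)$. Along it, for any integers $j_\g$
depending on $n$, the laminations $\mu_n=\prod T_\g^{j_\g}\mu'_n$
satisfy
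$$l_{\w_n}(\mu_n)=l_\w(\mu)+\sum_{\g\in\Gamma}
\big(w_\g+\ell_\g|j_\g|\big)\,m_\g(\mu_n)+o(1).$$
\end{lemma}
\begin{proof}
If $\mu'_n$ were unbounded, a rescaled subsequence would converge to a
nonzero element of $\ML(S\setminus\Gamma)$ that crosses no curve in
$S\setminus\Gamma$, which is impossible. So a subsequence converges, and
the coordinates of the limit along $\Gamma$ vanish.

By Proposition~\ref{prop:CR}, it remains to show that
$L_n(\mu'_n)\to l_\w(\mu)$. Given $\ep>0$, choose $N$ so that for
$n\geq N$ the complements of the collars in $\w_n$ and in $\w_N$ are
$(1+\ep)$--biLipschitz, compatibly with the markings. Then $L_n$ and
$L_N$ agree up to a factor $1+\ep$. Applying Proposition~\ref{prop:CR}
to the fixed metric $\w_N$, we get
$$L_N(\mu'_n)=l_{\w_N}(\mu'_n)+o(1)\to l_{\w_N}(\mu).$$
Since $l_{\w_N}(\mu)\to l_\w(\mu)$ as $N\to\infty$, the lemma follows.
\end{proof}

\begin{corollary}
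\label{cor:unit}
Let $\mu_n$ be weighted curves, not supported in $\Gamma$, with
$l_{\w_n}(\mu_n)\leq1$. Along a subsequence, we can write
$\mu_n=\prod T_\g^{j_\g}\mu'_n$ so that
$\mu'_n\to\mu\in\ML(S\setminus\Gamma)$, the limits
$s_\g=\lim\,(w_\g+\ell_\g|j_\g|)\,m_\g(\mu_n)$ exist, and
\begin{equation}
\label{eqn:budget}
l_\w(\mu)+\sum_\g s_\g\leq1.
\end{equation}
\end{corollary}
\begin{proof}
Choose $j_\g$ so that $|t_\g(\mu'_n)|\leq m_\g(\mu'_n)$. By the collar
lemma, $m_\g(\mu_n)\to0$, and $i(\mu_n,\beta)$ is bounded for each curve
$\beta$ in $S\setminus\Gamma$. Now apply Lemma~\ref{lem:length}.
\end{proof}

\begin{corollary}
\label{cor:norm}
For $\nu\in\ML(S\setminus\Gamma)$ and numbers $y_\g\geq0$,
$$\lim_{n\to\infty}\Big\|\nu+\sum_\g y_\g w_\g\,\g\Big\|_{\w_n}
=\max\big\{\|\nu\|_\w,\ \max_\g y_\g\big\}.$$
\end{corollary}
\begin{proof}
For $\mu_n$ as in Corollary~\ref{cor:unit}, the intersection number of
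$\mu_n$ with the lamination on the left is at most
$i(\nu,\mu)+\sum y_\g s_\g+o(1)$. The upper bound follows from
\eqref{eqn:budget}. For the lower bound, test on the curves in
$S\setminus\Gamma$ and, using \eqref{eqn:dual}, on the curves
$\delta_\g$.
\end{proof}

\subsection{Limits of length ratios}
Let $\tau_n$ leave every compact set, and put $D_n=\L(\tau_n,\s_0)$.
Then $D_n\to\infty$ \cite{PT}. The sets
$$K_n=\{\lam\in\ML(S):\ l_{\tau_n}(\lam)\leq1/D_n\}$$
lie in the compact set where $l_{\s_0}\leq1$, and
$$\L(\tau_n,\s)/D_n=\max_{\lam\in K_n}l_\s(\lam).$$
Let $K$ be the set of accumulation points of sequences whose $n$th term
lies in $K_n$.

\begin{proposition}
\label{prop:main}
After passing to a subsequence, there is a boundary datum $x$ such that,
for every $\s\in\T(S)$,
$$\frac{\L(\tau_n,\s)}{D_n}\to R_x(\s)\qquad\text{and}\qquad
\frac{\L(\s,\tau_n)}{D_n}\to F_x(\s).$$
For this subsequence, any two elements of $K$ have zero intersection
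number.
\end{proposition}
\begin{proof}
We pass to subsequences without further comment. Write
$\tau_n=\phi_n\w_n$, where $\w_n$ is a pinching sequence for
$\w\in\T(S\setminus\Gamma)$. For a curve $\eta$, put
$\eta_n=\phi_n^{-1}\eta$. For every $\mu\in\ML(S)$,
\begin{equation}
\label{eqn:apriori}
i(\eta_n,\mu)\leq\|\eta\|_{\s_0}\,l_{\s_0}(\phi_n\mu)
\leq\|\eta\|_{\s_0}\,D_n\,l_{\w_n}(\mu).
\end{equation}
For $\g\in\Gamma$, let $k_\g$ (depending on $n$) be the integers given
by Lemma~\ref{lem:twist}. Set
$$V_n=\prod_{\g\in\Gamma}T_\g^{k_\g},\qquad\eta'_n=V_n^{-1}\eta_n.$$

\smallskip
\noindent{\em The thick part.}
By \eqref{eqn:apriori} and Lemma~\ref{lem:twist}, the sequence
$\eta'_n/D_n$ satisfies the hypotheses of Lemma~\ref{lem:length}, apart
from any terms with $\eta_n\in\Gamma$, and these tend to $0$. There are
countably many curves, so we may assume that
$$\eta'_n/D_n\to\rho(\eta)\in\ML(S\setminus\Gamma)$$
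for every curve $\eta$. For two curves $\eta$ and $\zeta$, we have
$$i(\rho(\eta),\rho(\zeta))=\lim i(\eta,\zeta)/D_n^2=0.$$
Hence there is an ergodic family $\nu_1,\dots,\nu_p$ in
$\ML(S\setminus\Gamma)$, possibly empty, such that
$$\rho(\eta)=\sum_af_a(\eta)\,\nu_a,$$
where no $f_a$ is identically zero. If $\beta$ is a curve in
$S\setminus\Gamma$, then $V_n$ fixes $\beta$, and so
\begin{equation}
\label{eqn:thick}
i(\phi_n\beta,\eta)/D_n\to\sum_af_a(\eta)\,i(\nu_a,\beta).
\end{equation}
We claim that $f_a=i(\lam_a,\cdot)$ for some lamination $\lam_a$.

Suppose first that $\nu_a$ is not a weighted curve. Apply
Proposition~\ref{prop:curves} to the members of the family with the same
support as $\nu_a$. The resulting curves $\a_a^r$ do not cross the other
members. By \eqref{eqn:thick} and Proposition~\ref{prop:curves}(ii), the
limit
\begin{equation}
\label{eqn:lambda1}
\lam_a=\lim_{r\to\infty}\ \lim_{n\to\infty}\
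\frac{\phi_n\a_a^r}{D_n\,i(\nu_a,\a_a^r)}
\end{equation}
exists and satisfies $i(\lam_a,\cdot)=f_a$.

Suppose next that $\nu_a$ is a curve $\a$, which we normalize to have
weight one. Set $\a_a^r=\a$ for all $r$. In Dehn--Thurston coordinates
for a pants decomposition containing $\a$, we have
$m_\a(\eta'_n)/D_n\to0$ and $|t_\a(\eta'_n)|/D_n\to f_a(\eta)$.
Lemma~\ref{lem:twist}, applied to $\a$ and $\phi_nV_n$, gives integers
$k_n$ independent of $\eta$ such that
$|k_n|\,m_\a(\eta'_n)/D_n\to f_a(\eta)$. Since
$m_\a(\eta'_n)=i(\phi_n\a,\eta)$, the claim holds with
\begin{equation}
\label{eqn:lambda2}
\lam_a=\lim_{n\to\infty}\frac{|k_n|}{D_n}\,\phi_n\a.
\end{equation}

\smallskip
\noindent{\em The annuli.}
For $\g\in\Gamma$, put
$$c_\g=\max\Big\{\frac1{\ell_\g},\ \frac{|k_\g|}{w_\g}\Big\}.$$
We may assume that the maximum is attained by the same term for all
$n$. By \eqref{eqn:apriori}, $m_\g(\eta_n)/\ell_\g=O(D_n)$. By
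\eqref{eqn:twist},
\begin{equation}
\label{eqn:annulus}
\big|\,i(\eta_n,\delta_\g)-|k_\g|\,m_\g(\eta_n)\,i(\g,\delta_\g)\big|
\leq i(\eta'_n,\delta_\g)=O(D_n).
\end{equation}
Together with \eqref{eqn:dual} and \eqref{eqn:apriori}, this gives
$|k_\g|\,m_\g(\eta_n)/w_\g=O(D_n)$. Thus $c_\g\,\phi_n\g/D_n$ is bounded
in $\ML(S)$, and we may define
\begin{equation}
\label{eqn:lambda3}
\lam_\g=\lim_{n\to\infty}\frac{c_\g}{D_n}\,\phi_n\g.
\end{equation}

For each $r$, the curves $\a_a^r$ form a multicurve in
$S\setminus\Gamma$. Equations \eqref{eqn:lambda1}, \eqref{eqn:lambda2}
and \eqref{eqn:lambda3} show that (M) holds with $\psi_r=\phi_{n(r)}$,
if $n(r)$ grows fast enough. This defines $x$. Once the first limit in
the proposition is established, we will have $R_x(\s_0)=1$, so the
laminations $\lam_a,\lam_\g$ are not all zero.

\smallskip
\noindent{\em The lower bound.}
For any curve $\zeta$, the lamination
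$\phi_n\zeta/(D_n\,l_{\w_n}(\zeta))$ lies in $K_n$. If $\zeta=\beta$ is
a curve in $S\setminus\Gamma$, then by \eqref{eqn:thick} it converges to
$$\frac1{l_\w(\beta)}\sum_ai(\nu_a,\beta)\,\lam_a.$$
The supremum over $\beta$ of the $\s$--length of this lamination is
$\|\sum l_\s(\lam_a)\nu_a\|_\w$. If $c_\g=1/\ell_\g$, then $\zeta=\g$
gives the limit $\lam_\g$. Otherwise $\zeta=\delta_\g$ gives the limit
$\lam_\g$, by \eqref{eqn:dual} and \eqref{eqn:annulus}, because
$w_\g\to\infty$. Therefore
$$\liminf\L(\tau_n,\s)/D_n\geq R_x(\s).$$

\smallskip
\noindent{\em The upper bound.}
Let $\lam\in K$. Weighted curves not supported in $\Gamma$ are dense in
$\ML(S)$. So, along a subsequence, $\lam=\lim\phi_n\mu_n/D_n$ with
$\mu_n$ as in Corollary~\ref{cor:unit}. By \eqref{eqn:twistupper},
$$i(\phi_n\mu_n,\eta)\leq i(\mu'_n,\eta'_n)+
\sum_\g\big(|j_\g|+|k_\g|\big)\,m_\g(\mu_n)\,m_\g(\eta_n).$$
The definition of $c_\g$ gives
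$|j_\g|+|k_\g|\leq c_\g\,(\ell_\g|j_\g|+w_\g)$. Dividing by $D_n$ and
taking the limit, we obtain, for every curve $\eta$,
\begin{equation}
\label{eqn:dominated}
i(\lam,\eta)\leq i\Big(\sum_ai(\nu_a,\mu)\,\lam_a+
\sum_\g s_\g\lam_\g,\ \eta\Big).
\end{equation}
By Lemma~\ref{lem:dominate} and \eqref{eqn:budget},
$$l_\s(\lam)\leq l_\w(\mu)\,\Big\|\sum_al_\s(\lam_a)\,\nu_a\Big\|_\w
+\sum_\g s_\g\,l_\s(\lam_\g)\leq R_x(\s).$$
This proves the first limit. The laminations $\lam_a,\lam_\g$ have
pairwise zero intersection number, so \eqref{eqn:dominated} also proves
the assertion about $K$.

\smallskip
\noindent{\em The opposite ratio.}
Lemma~\ref{lem:length}, applied to $\eta'_n/D_n$ with $j_\g=k_\g$, gives
$$\frac{l_{\tau_n}(\eta)}{D_n}=l_\w(\rho(\eta))+
\sum_\g\big(w_\g+\ell_\g|k_\g|\big)\frac{m_\g(\eta_n)}{D_n}+o(1).$$
(If $\eta_n\in\Gamma$ infinitely often, both sides tend to $0$ along
those terms.) The sum tends to $0$ by \eqref{eqn:lambda3}, because
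$w_\g+\ell_\g|k_\g|\leq2\ell_\g w_\g c_\g$ and $\ell_\g w_\g\to0$. Hence
$l_{\tau_n}/D_n\to i(\kappa_x,\cdot)$ on curves, where
$\kappa_x=\sum l_\w(\nu_a)\lam_a$. We may assume that $\tau_n$ converges
in Thurston's boundary, with $\kappa$ and $D'_n$ as in
Theorem~\ref{thm:walsh}. Then $D'_n/D_n$ has a finite limit $c\geq0$ and
$\kappa_x=c\,\kappa$. Thus
$\L(\s,\tau_n)/D_n\to\|\kappa_x\|_\s=F_x(\s)$.
\end{proof}

\subsection{Proof of the classification}
Call a pair of functions $(R,F)$ with $R>0$ {\em realized} if there are
points $\tau_n$ leaving every compact set and numbers $B_n>0$ such that
$\L(\tau_n,\cdot)/B_n\to R$ and $\L(\cdot,\tau_n)/B_n\to F$. In that
case $\log R$ is a horofunction of $d_R$ and $\log\max\{R,F\}$ is a
horofunction of $d_L$. By a diagonal argument, a pointwise limit of
realized pairs is realized if its first entry is positive.

\begin{proof}[Proof of Theorems~\ref{thm:reverse} and
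\ref{thm:symmetric}]
By Proposition~\ref{prop:main}, every horofunction has the stated form.
It remains to realize $(R_x,F_x)$ for each boundary datum $x$.

Let $\{\a_j\}$ be a multicurve, let $y_j>0$, and let
$U_n=\prod T_{\a_j}^{\lfloor ny_j\rfloor}$. By \eqref{eqn:twist}, if
$\mu_n\to\mu$, then both $U_n\mu_n/n$ and $U_n^{-1}\mu_n/n$ converge to
$\sum y_j\,i(\a_j,\mu)\,\a_j$. For $\tau\in\T(S)$ we have
$$\L(U_n\tau,\s)=\max_{l_\tau(\mu)=1}l_\s(U_n\mu),\qquad
\L(\s,U_n\tau)=\max_{l_\s(\mu)=1}l_\tau(U_n^{-1}\mu).$$
So the sequence $U_n\tau$ realizes the pair
\begin{equation}
\label{eqn:pair}
R(\s)=\Big\|\sum_jy_j\,l_\s(\a_j)\,\a_j\Big\|_\tau,\qquad
F(\s)=\Big\|\sum_jy_j\,l_\tau(\a_j)\,\a_j\Big\|_\s.
\end{equation}

Now let $x$ be a boundary datum. By (M), there are positive weights
$u_a,v_a,v_\g$, depending on $r$, such that
$$\nu_a^r=u_a\a_a^r\to\nu_a,\qquad
\lam_a^r=v_a\psi_r\a_a^r\to\lam_a,\qquad
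\lam_\g^r=v_\g\psi_r\g\to\lam_\g.$$
Let $\w_n$ be a pinching sequence for $\w$. Apply \eqref{eqn:pair} to
the point $\psi_r\w_n$ and the curves $\psi_r\a_a^r$ and $\psi_r\g$,
with weights $u_av_a$ and $w_\g v_\g$, respectively. This gives the
realized pair
\begin{align*}
R_{r,n}(\s)&=\Big\|\sum_al_\s(\lam_a^r)\,\nu_a^r+
\sum_\g l_\s(\lam_\g^r)\,w_\g\,\g\Big\|_{\w_n},\\
F_{r,n}(\s)&=\Big\|\sum_al_{\w_n}(\nu_a^r)\,\lam_a^r+
\sum_\g\ell_\g w_\g\,\lam_\g^r\Big\|_\s.
\end{align*}
Let $n\to\infty$, using Corollary~\ref{cor:norm} and $\ell_\g w_\g\to0$,
and then let $r\to\infty$. The limit is $(R_x,F_x)$, which is therefore
realized. Each $\log R_{r,n}$ has the form \eqref{eqn:twistpoint}, so we
have also proved the density statement.
\end{proof}

\section{Busemann points} \label{sec:busemann}
\noindent
Following Rieffel \cite{rieffel}, we call a divergent sequence $\tau_n$
an {\em almost geodesic} if
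$$d_R(\s_0,\tau_n)+d_R(\tau_n,\tau_m)-d_R(\s_0,\tau_m)\to0$$
as $n\to\infty$, uniformly in $m>n$. A horofunction $\log R$, normalized
by $R(\s_0)=1$, is the limit of an almost geodesic if and only if it is
the limit of a divergent sequence satisfying
\begin{equation}
\label{eqn:busemann}
D_n\,R(\tau_n)\to1,\qquad\text{where }D_n=\L(\tau_n,\s_0).
\end{equation}
For one direction, let $m\to\infty$. For the other, pass to a
sufficiently sparse subsequence.

We need the following properties of the shear coordinates associated to
a maximal geodesic lamination \cite{thurston,bonahon}. They identify
$\T(S)$ with an open convex cone. The length of any measured lamination
contained in the maximal lamination is a linear function on this cone.
Finally, for $t\geq0$, multiplying the coordinates by $e^t$ is achieved
by an $e^t$--Lipschitz map, the stretch map.

\begin{proof}[Proof of Theorem~\ref{thm:busemann}]
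Suppose that $\tau_n$ converges to $\log R$ and satisfies
\eqref{eqn:busemann}. By Proposition~\ref{prop:main}, $R=R_x$ for some
$x$. Let $E_1,\dots,E_m$ be the ergodic family formed by the components
of the laminations $\lam_a$ and $\lam_\g$ of $x$. The formula for $R_x$
shows that
$$R(\s)=N\big(l_\s(E_1),\dots,l_\s(E_m)\big),$$
where $N$ is continuous, homogeneous, non-decreasing in each variable,
and positive on nonzero vectors of $\RR_{\geq0}^m$. By
\eqref{eqn:busemann}, the vectors $(D_n\,l_{\tau_n}(E_a))_a$ have a
limit point $y$ with $N(y)=1$. We have $y_a\geq l_{\s_0}(E_a)>0$. Since
$\L(\tau_n,\s)\geq l_\s(E_a)/l_{\tau_n}(E_a)$,
$$R(\s)\geq\max_a\frac{l_\s(E_a)}{y_a}.$$
The opposite inequality holds because $N$ is monotone and homogeneous
and $N(y)=1$. So $R$ has the required form.

Conversely, let $\lam_1,\dots,\lam_m$ be an ergodic family, and let
$R(\s)=\max l_\s(\lam_a)$, scaled so that $R(\s_0)=1$. Extend the family
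to a maximal one $\lam_1,\dots,\lam_q$ with $l_{\s_0}(\lam_a)\leq1$ for
all $a$. Use shear coordinates for a maximal geodesic lamination
containing all the $\lam_a$. The image of the map
$\s\mapsto(l_\s(\lam_a))_a$ is a convex cone in $\RR_{>0}^q$. By
twisting about the curves given by (E), we see that its closure contains
each coordinate axis. Hence the image is all of $\RR_{>0}^q$.

Given $0<\ep<1$, choose $\tau_0$ such that $l_{\tau_0}(\lam_a)=1$ for
$a\leq m$ and $l_{\tau_0}(\lam_a)=1/\ep$ for $a>m$. Let $\tau_t$ be
obtained by multiplying the coordinates of $\tau_0$ by $e^{-t}$. For
each $\mu\neq0$, the function $e^t\,l_{\tau_t}(\mu)$ is non-decreasing
in $t$. Call its limit $l_\infty(\mu)\in(0,\infty]$. On the cone spanned
by the $\lam_a$, we have $l_\infty=l_{\tau_0}$. In particular, $\tau_t$
diverges and $D_t=\L(\tau_t,\s_0)$ is comparable to $e^t$.

If $l_\infty(\mu)<\infty$, then a positive multiple of $\mu$ lies in all
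the sets $K_n$ associated to the sequence $\tau_1,\tau_2,\dots$, and the
same is true of each $\lam_a$. By Proposition~\ref{prop:main},
$i(\mu,\lam_a)=0$ for all $a$. By maximality, $\mu$ lies in the cone
spanned by the $\lam_a$. For a decreasing family of continuous functions
on $\PML(S)$, the maxima converge to the maximum of the limit.
Therefore
$$e^{-t}\L(\tau_t,\s)\to\max_\mu\frac{l_\s(\mu)}{l_\infty(\mu)}
=\max\big\{R(\s),\ \ep\max_{a>m}l_\s(\lam_a)\big\}.$$
Taking $\s=\s_0$ gives $e^{-t}D_t\to1$. Since $R(\tau_t)=e^{-t}$, we
have $D_t\,R(\tau_t)\to1$. Now let $\ep\to0$ and take a diagonal
sequence. It converges to $\log R$ and satisfies \eqref{eqn:busemann}.

For uniqueness, note that the growth of $R$ under twisting about a curve
$\beta$ determines $\max_ai(\lam_a,\beta)$. By continuity, $R$
determines this function on all of $\ML(S)$. If two families give the
same function, then each member of one has zero intersection number
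with each member of the other. Applying (E) to the ergodic family that
they span together, we see that they are equal.
\end{proof}

\section{Comparison with Thurston's boundary} \label{sec:compare}
\noindent
We begin with an example showing that the norm in the formula for $R_x$
produces points outside the closure of the Busemann points.

\begin{proposition}
\label{prop:notdense}
If $\xi\geq2$, some function of the form \eqref{eqn:twistpoint} is not
a limit of Busemann points.
\end{proposition}
\begin{proof}
Choose a pants decomposition $P=\{\a_1,\dots,\a_\xi\}$ in which no pair
of pants is glued to itself. Let $\tau$ have zero twists and all
$l_\tau(\a_j)=\ell$. We consider $\ell\to0$. For $y\in\RR_{\geq0}^\xi$,
put $N(y)=\|\sum y_j\a_j\|_\tau$, and let
$$R(\s)=N\big(l_\s(\a_1),\dots,l_\s(\a_\xi)\big).$$
Suppose $\log R$ is a limit of Busemann points. Ergodic families have
at most $\xi$ members, so $R(\s)=\max_{j\leq\xi}l_\s(\kappa_j)$ for some
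laminations $\kappa_j$. Since $R$ is invariant under twists about $P$,
each $\kappa_j$ is supported on $P$. Hence $N$ is the maximum of $\xi$
linear forms with non-negative coefficients.

Let $u=2\log(8/\ell)$. By the pentagon and hexagon formulas, the
shortest essential arc in a pair of pants of $\tau$ from a boundary
curve to itself has length $u+o(1)$. The shortest arc between two
different boundary curves has length $u-2\log2+o(1)$. Any curve is at
least as long as the sum of the corresponding shortest arcs, and for a
fixed curve the difference is $O(\ell)$. We draw three conclusions.
\begin{enumerate}
\item[(a)] A curve that crosses $\a_j$ twice and misses the rest of $P$
shows that $N(e_j)\geq1/(u+o(1))$, where $e_j$ is the $j$th basis
vector.
\item[(b)] Charge $u/2-o(1)$ to each end of an arc on $\a_j$, and $u/4$
to every other end. No arc is charged more than its length. So
$N(y)\leq1$ for a vector $y$ with $y_j=u-o(1)$ and all other entries
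equal to $u/2$.
\item[(c)] Since $\xi\geq2$, there is a curve with an arc joining two
different boundary curves. If it crosses $P$ a total of $M$ times, then
$$N(1,\dots,1)\geq\frac{M}{Mu-1}\geq\frac1u+\frac1{Mu^2}.$$
\end{enumerate}
For each $j$, take one of the $\xi$ linear forms that attains $N(e_j)$.
By (a) and (b), its coefficient vector is $e_j/u+o(u^{-2})$. These forms
are distinct, so they are all of the $\xi$ forms. Thus
$N(1,\dots,1)=1/u+o(u^{-2})$, which contradicts (c) for small $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Suppose that $\tau_n\to[\kappa]$ in Thurston's boundary. By the uniform
convergence in Theorem~\ref{thm:walsh}, $i(\kappa,\lam)=0$ for every
$\lam\in K$. If $\xi=1$, this forces $\lam$ to be a multiple of
$\kappa$, so $\tau_n$ converges to the horofunction
$\s\mapsto\log l_\s(\kappa)$. These functions are distinct for distinct
$[\kappa]$. They are unbounded below, so none of them comes from a point
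of $\T(S)$. Thus the identity extends to a continuous bijection of
compact metrizable spaces, which is a homeomorphism.

Now let $\xi\geq2$ and let $\Gamma=\{\a_1,\a_2\}$ be a multicurve. For
$s\geq1$, consider a pinching sequence in which $\a_1$ has length
$e^{-sn}$ and $\a_2$ has length $e^{-n}$. By Proposition~\ref{prop:CR},
it converges to $[s\a_1+\a_2]$ in Thurston's boundary. In the proof of
Proposition~\ref{prop:main}, we can take $\phi_n$ to be the identity and
$k_\g=0$. Then $p=0$ and $\lam_\g=\lim\g/(\ell_\g D_n)$. So the limiting
horofunction of $d_R$ is
$$\log l_\s(\a_1)\ \text{ if }s>1,\qquad
\log\max\{l_\s(\a_1),l_\s(\a_2)\}\ \text{ if }s=1.$$
The cases $s=2$ and $s=3$ have the same horofunction and different
limits in Thurston's boundary. So there is no continuous extension to a
map into Thurston's compactification.

By \eqref{eqn:pair}, a continuous extension in the other direction would
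send each curve $[\beta]$ to $\log l_\s(\beta)$. By density of curves,
it would send $[\a_1+\a_2]$ to $\log(l_\s(\a_1)+l_\s(\a_2))$. This
contradicts the case $s=1$. The last assertion of the theorem is
Proposition~\ref{prop:notdense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{azemar} A. Azemar, {\em A qualitative description of the
horoboundary of the Teichm\"uller metric}, Algebr. Geom. Topol. 24
(2024).

\bibitem{bonahon} F. Bonahon, {\em Shearing hyperbolic surfaces, bending
pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci.
Toulouse Math. 5 (1996).

\bibitem{CR} Y.-E. Choi and K. Rafi, {\em Comparison between
Teichm\"uller and Lipschitz metrics}, J. London Math. Soc. 76 (2007).

\bibitem{CRS} Y.-E. Choi, K. Rafi and C. Series, {\em Lines of minima
and Teichm\"uller geodesics}, Geom. Funct. Anal. 18 (2008).

\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class
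groups}, Princeton University Press, 2012.

\bibitem{GM} F. Gardiner and H. Masur, {\em Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).

\bibitem{horbez} C. Horbez, {\em The horoboundary of outer space, and
growth under random automorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49
(2016); arXiv:1407.3608.

\bibitem{HM} J. Hubbard and H. Masur, {\em Quadratic differentials and
foliations}, Acta Math. 142 (1979).

\bibitem{LM} A. Lenzhen and H. Masur, {\em Criteria for the divergence
of pairs of Teichm\"uller geodesics}, Geom. Dedicata 144 (2010).

\bibitem{LRT} A. Lenzhen, K. Rafi and J. Tao, {\em Bounded combinatorics
and the Lipschitz metric on Teichm\"uller space}, Geom. Dedicata 159
(2012).

\bibitem{LS} L. Liu and W. Su, {\em The horofunction compactification of
the Teichm\"uller metric}, Handbook of Teichm\"uller theory IV, EMS,
2014.

\bibitem{masur} H. Masur, {\em Closed trajectories for quadratic
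differentials with an application to billiards}, Duke Math. J. 53
(1986).

\bibitem{mcmullen} C. McMullen, {\em Diophantine and ergodic foliations
on surfaces}, J. Topol. 6 (2013).

\bibitem{minsky} Y. Minsky, {\em Extremal length estimates and product
regions in Teichm\"uller space}, Duke Math. J. 83 (1996).

\bibitem{papa} A. Papadopoulos, {\em Deux remarques sur la g\'eom\'etrie
symplectique de l'espace des feuilletages mesur\'es sur une surface},
Ann. Inst. Fourier 36 (1986).

\bibitem{PT} A. Papadopoulos and G. Th\'eret, {\em On the topology
defined by Thurston's asymmetric metric}, Math. Proc. Cambridge Philos.
Soc. 142 (2007).

\bibitem{PH} R. Penner and J. Harer, {\em Combinatorics of train
tracks}, Annals of Mathematics Studies 125, Princeton University Press,
1992.

\bibitem{rieffel} M. Rieffel, {\em Group $C^*$-algebras as compact
quantum metric spaces}, Doc. Math. 7 (2002).

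\bibitem{theret} G. Th\'eret, {\em On the negative convergence of
Thurston's stretch lines towards the boundary of Teichm\"uller space},
Ann. Acad. Sci. Fenn. Math. 32 (2007).

\bibitem{thurston} W. Thurston, {\em Minimal stretch maps between
hyperbolic surfaces}, preprint, 1986; arXiv:math/9801039.

\bibitem{walsh} C. Walsh, {\em The horoboundary and isometry group of
Thurston's Lipschitz metric}, Handbook of Teichm\"uller theory IV, EMS,
2014; arXiv:1006.2158.

\bibitem{walsh2} C. Walsh, {\em The asymptotic geometry of the
Teichm\"uller metric}, Geom. Dedicata 200 (2019).

\end{thebibliography}

\end{document}
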